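\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of conjugacy rigidity for nonpositively curved graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croke proved that two compact nonpositively curved graph manifolds with $C^0$ conjugate geodesic flows are isometric. We give a short direct proof. An average over the circle of directions in a flat singles out a canonical isometry on each Seifert piece, and these isometries agree where the pieces meet.
\end{abstract}

\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Introduction}

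A $C^0$ \emph{conjugacy} between the geodesic flows of Riemannian manifolds $N$ and $N'$ is a homeomorphism $F:S^1N\to S^1N'$ of the unit tangent bundles which intertwines the two flows. (Remark \ref{continuous} treats maps that are only assumed continuous.)

A nonpositively curved graph manifold is a closed three-manifold assembled from Seifert fibred pieces along totally geodesic flat surfaces. Each piece is locally a Riemannian product, but the product structures of neighbouring pieces do not match \cite{Sh}. We give a new proof of the following theorem of Croke \cite{C}.

\begin{theorem}\label{main}
Let $N$ be a compact nonpositively curved graph manifold, and let $N'$ be a closed nonpositively curved three-manifold, for instance another graph manifold. If the geodesic flows of $N$ and $N'$ are $C^0$ conjugate, then $N$ and $N'$ are isometric.
\end{theorem}

For nonpositively curved surfaces the corresponding statement goes back to Otal \cite{O}, Croke \cite{Cr} and Croke, Fathi and Feldman \cite{CFF}. Croke and Kleiner treated manifolds with a parallel vector field \cite{CK1}, and with Eberlein they treated nonpositively curved manifolds of higher rank \cite{CEK}. Graph manifolds have rank one and fall under none of these results. Their asymptotic geometry is studied in \cite{CK2}.

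The only earlier proof of Theorem \ref{main} known to us is that of \cite{C}, which has two parts. First, the conjugacy induces affine maps between the bases of the pieces. These are shown to be isometries by means of growth rates, differentiability almost everywhere, holonomy and the de Rham decomposition. Second, the isometries of the pieces can be slid along the fibres, and one must show that some choice of slides makes them all fit. Assuming that none does, Croke uses curve shortening to construct a closed geodesic that winds many times around a fibre and crosses four walls. He then reglues and shortens it to contradict the equality of marked length spectra.

Our main simplification is to replace the second part by a formula. An isometry of a piece and the conjugacy send each line to two parallel lines, and we record the lag $\lambda$ between their parametrizations. On a flat plane, $\lambda$ is a function of the direction $u$. Translating the isometry by $w$ adds $w$ to the vector
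\[
\frac1\pi\int_{S^1}\lambda(u)\,u\,du .
\]
Within one piece the lag depends only on the angle with the fibre, so a single slide makes this vector vanish on all walls of the piece at once. The isometries on the two sides of a wall are then normalized in the same way, and so they agree. We also shorten the first part: it comes down to the fact that a quadratic form on $\R^3$ vanishing on three planes is zero.

Lemma \ref{basic}(a) and the use of nearly vertical segments in Proposition \ref{piece} are taken from \cite{C}, which builds on \cite{CK1}; we include their proofs. Lemma \ref{basic}(b) is familiar in negative curvature, where it says that strong stable manifolds are preserved. The integral above is the classical formula for the Steiner point of a convex body in terms of its support function \cite{Sc}. Choosing a point by averaging Busemann functions is the idea of the barycenter method \cite{BCG}. Barycenters and circumcenters have been applied to conjugacies and M\"obius maps by Biswas \cite{B} and Incerti-Medici \cite{IM}.

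Section \ref{defs} fixes notation. The results of section \ref{conj} hold for any two closed nonpositively curved three-manifolds. Graph manifolds enter in section \ref{graph}, where the theorem is proved.

\subsection{Notation and preliminaries}\label{defs}

Let $N$ and $N'$ be closed nonpositively curved three-manifolds, with universal covers $M$ and $M'$. We write $bv$ for the base point of a vector $v$. A \emph{line} is a complete unit speed geodesic. Two lines $c_1,c_2$ are \emph{forward} or \emph{backward asymptotic} if $d(c_1(t),c_2(t))$ is bounded for $t\ge0$ or for $t\le0$ respectively. They are \emph{parallel} if both hold.

We use the following standard facts \cite[Part II]{BH}. The distance between two constant speed geodesics is a convex function. A closed convex set containing a line $c$ contains every line parallel to $c$ that it meets. The union $M_\nu$ of the lines parallel to a line $\nu$ is closed and convex, and it splits isometrically as $X_\nu\times\R$. We call the $\R$ direction \emph{vertical}, write $V$ for the vertical unit field oriented by $\nu$, and write $\tau_t$ for vertical translation by $t$.

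A line $c$ has two Busemann functions,
\[
B_c^+(x)=\lim_{t\to+\infty}\bigl(t-d(x,c(t))\bigr),\qquad
B_c^-(x)=\lim_{t\to-\infty}\bigl(t+d(x,c(t))\bigr).
\]
For $x\in M_c$ both are equal to the parameter of the point of $c$ nearest to $x$. If $c_1,c_2$ are forward asymptotic then $B^+_{c_1}-B^+_{c_2}$ is constant, and likewise for backward asymptotic lines and $B^-$.

Fix a conjugacy $F$. The fibres of the unit tangent bundles are simply connected, so $F$ identifies $\pi_1(N)$ and $\pi_1(N')$ with one group $\Gamma$. It lifts to a $\Gamma$-equivariant conjugacy $S^1M\to S^1M'$, which we also call $F$. For a unit speed geodesic $c$ in $M$, let $Fc$ be the unit speed geodesic $t\mapsto bF\dot c(t)$. Put
\[
\omega(\alpha)=\sup\{\,d(bFv,bFw)\ :\ v,w\in S^1M,\ bv=bw,\ \angle(v,w)\le\alpha\,\}.
\]
By equivariance and compactness, $\omega$ is finite and $\omega(\alpha)\to0$ as $\alpha\to0$.

\subsection{Geodesic conjugacies, parallel sets and flats}\label{conj}

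\begin{lemma}\label{basic}
{\rm(a)} For all $v,w\in S^1M$ we have $|d(bFv,bFw)-d(bv,bw)|\le2\omega(\pi)$. In particular, two lines are forward (backward) asymptotic if and only if their images are.

{\rm(b)} If $c_1,c_2$ are forward asymptotic, then the constants $B^+_{c_1}-B^+_{c_2}$ and $B^+_{Fc_1}-B^+_{Fc_2}$ are equal. The same holds for backward asymptotic lines and $B^-$.
\end{lemma}

\begin{proof}
Suppose the segment from $bv$ to $bw$ starts at angle $\alpha$ to $v$ and ends at angle $\alpha'$ to $w$. Its image under $F$ is a segment of the same length, so
\[
|d(bFv,bFw)-d(bv,bw)|\le\omega(\alpha)+\omega(\alpha').
\]
This gives (a). For (b), take $v=\dot c_2(0)$ and $w=\dot c_1(t)$. By triangle comparison both angles tend to $0$ as $t\to+\infty$. Hence $B^+_{Fc_1}(Fc_2(0))=B^+_{c_1}(c_2(0))$, and these are the two constants. In the backward case exchange $v$ and $w$ and let $t\to-\infty$.
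\end{proof}

By (a), $F$ takes the lines parallel to $\nu$ onto the lines parallel to $F\nu$. Thus
\[
G:M_\nu\to M'_{F\nu},\qquad G(x)=bFV(x),
\]
is a continuous surjection which commutes with vertical translations.

\begin{proposition}\label{piece}
If $X_\nu$ is a surface, possibly with boundary, which has infinitely many points at infinity, then $G$ is an isometry.
\end{proposition}

\begin{proof}
Write $m(x,y)$ for the midpoint of $x$ and $y$. For $x,y\in M_\nu$, the segment from $x$ to $\tau_{2t}y$ has midpoint $\tau_tm(x,y)$. It makes a constant angle $\alpha_t$ with $V$, and $\alpha_t\to0$ as $t\to\infty$. The initial point, midpoint and endpoint of its image under $F$ lie within $\omega(\alpha_t)$ of
\[
Gx,\qquad \tau_tGm(x,y),\qquad \tau_{2t}Gy
\]
respectively. By convexity, the midpoint of the image also lies within $\omega(\alpha_t)$ of $m(Gx,\tau_{2t}Gy)=\tau_tm(Gx,Gy)$. So $d(Gm(x,y),m(Gx,Gy))\le2\omega(\alpha_t)$ for all $t$. Therefore $G$ preserves midpoints, and takes geodesics to constant speed geodesics.

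Fix an interior point $x$ of $M_\nu$. By what we have shown, there is a continuous, positively homogeneous map $L:T_xM\to T_{Gx}M'$ with $G(\exp u)=\exp(Lu)$ whenever $\exp u\in M_\nu$. In normal coordinates, the midpoint of $tu$ and $tw$ is $t(u+w)/2+o(t)$ as $t\to0$. Using this at $x$ and at $Gx$ gives $L(u+w)=Lu+Lw$. Hence $L$ is linear.

If $u$ is tangent to a ray in $M_\nu$, then $t|Lu|-t|u|$ is bounded for $t\ge0$ by Lemma \ref{basic}(a), so $|Lu|=|u|$. Each of the infinitely many rays $r$ of $X_\nu$ that start at the projection of $x$ gives a flat half-plane $r\times\R$, which is filled by rays from $x$. The quadratic form $|Lu|^2-|u|^2$ therefore vanishes on infinitely many planes in $T_xM$, and so it is zero. Thus $d(Gx,Gy)=d(x,y)$ for all $y\in M_\nu$. By continuity this also holds when $x$ is a boundary point.
\end{proof}

Let $K\subset M$ be closed and convex. We say that a distance preserving map $I:K\to M'$ \emph{follows $F$} if $d(I(bv),bFv)$ is bounded over all unit vectors $v$ based in $K$. The isometry $G$ is an example. Two maps that follow $F$ are at bounded distance from each other on their common domain.

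If $I$ follows $F$ and $c$ is a line in $K$, then $Ic$ is parallel to $Fc$. Define the \emph{lag} $\lambda_I(c)$ to be the parameter of the point of $Fc$ nearest to $Ic(0)$. It depends continuously on $c$. Both functions $B^\pm_{Fc}-B^\pm_{Ic}$ are constant, and both take the value $\lambda_I(c)$ at $Ic(0)$. Hence
\begin{equation}\label{lag}
B^\pm_{Fc}\circ I=B^\pm_c+\lambda_I(c)\quad\text{on }K.
\end{equation}
Subtracting two instances of \eqref{lag} and applying Lemma \ref{basic}(b), we obtain:

\begin{lemma}\label{asymptotic}
Two lines in $K$ which are forward asymptotic, or backward asymptotic, have the same lag. \qed
\end{lemma}

In particular, on a flat plane $P\subset K$ the lag is a continuous function $\lambda_I(u)$ of the direction $u\in S^1$ of the line. Define a vector parallel to $P$ by
\[
\beta(I,P)=\frac1\pi\int_{S^1}\lambda_I(u)\,u\,du ,
\]
and call $I$ \emph{balanced on $P$} if $\beta(I,P)=0$.

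\begin{lemma}\label{steiner}
Let $I,J:P\to M'$ follow $F$.

{\rm(a)} If $T_w$ is the translation of $P$ by $w$, then $\beta(I\circ T_w,P)=\beta(I,P)+w$.

{\rm(b)} If $I(P)=J(P)$ and both maps are balanced on $P$, then $I=J$.
\end{lemma}

\begin{proof}
For a line $c$ in $P$ with direction $u$ we have $B^+_c\circ T_w=B^+_c+\langle w,u\rangle$ on $P$. By \eqref{lag}, $\lambda_{I\circ T_w}(u)=\lambda_I(u)+\langle w,u\rangle$. Since $\int_{S^1}\langle w,u\rangle u\,du=\pi w$, this proves (a). In (b), the isometry $I^{-1}J$ of $P$ has bounded displacement, so it is a translation $T_w$. Then $w=0$ by (a).
\end{proof}

\subsection{Graph manifolds}\label{graph}

Now let $N$ be a graph manifold. We recall its structure from \cite{Sh}; see also \cite{LS,CK2}. A $\Gamma$-invariant, locally finite family of disjoint flat planes cuts $M$ into lifts of the Seifert pieces. Each lift is the product of $\R$ with the universal cover of a compact nonpositively curved $2$-orbifold, which has nonempty geodesic boundary and negative Euler characteristic. The $\R$ directions on the two sides of a cutting plane are not parallel.

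As in \cite{C}, we enlarge each lifted piece to the full parallel set of its fibres, and we call the result a \emph{block}. This adds to it the flat collars, of finite and possibly zero width, which lie just across its boundary planes. The blocks cover $M$, are permuted by $\Gamma$, and have the following properties, which are all that we shall use.

\begin{itemize}
\item[(B1)] A block is a parallel set $Y=X\times\R$, where $X$ is a Gromov hyperbolic surface with nonempty geodesic boundary. The surface $X$ has infinitely many points at infinity, and any two of them are joined by a line. Distinct boundary planes of $Y$ are at infinite Hausdorff distance.
\item[(B2)] Two distinct blocks $Y,Z$ are either disjoint or meet in a flat slab $W=\R^2\times[0,a]$ with $a\ge0$. In the latter case both vertical directions are tangent to the $\R^2$ factor. The block $Y$ contains a collar of $W$ on one side, and $Z$ contains a collar on the other. Every boundary plane of a block is a face of such a slab.
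\end{itemize}

For a block $Y=M_\nu$ put $Y'=M'_{F\nu}$. By Lemma \ref{basic}(a) this set does not depend on the choice or the orientation of $\nu$, and $(\gamma Y)'=\gamma Y'$ for $\gamma\in\Gamma$. A \emph{vertical plane} of $Y$ is a flat $\sigma\times\R$, where $\sigma$ is a line in $X$.

\begin{proposition}\label{canonical}
For each block $Y$ there is exactly one isometry $I_Y:Y\to Y'$ which follows $F$ and is balanced on every vertical plane.
\end{proposition}

\begin{proof}
Let $G:Y\to Y'$ be the isometry of Proposition \ref{piece}. A line in $Y$ at angle $\theta\in(0,\pi)$ to $V$ has the form
\[
t\mapsto(\sigma(t\sin\theta),\,h+t\cos\theta),
\]
where $\sigma$ is a line in $X$. We claim that its lag depends only on $\theta$. Let $c_1,c_2$ be two such lines with the same $\theta$, lying over $\sigma_1,\sigma_2$. If $\sigma_1(-\infty)\ne\sigma_2(+\infty)$, join these two points by a line in $X$ and lift it at angle $\theta$. The lift is backward asymptotic to $c_1$ and forward asymptotic to $c_2$, so $\lambda_G(c_1)=\lambda_G(c_2)$ by Lemma \ref{asymptotic}. If $\sigma_1(-\infty)=\sigma_2(+\infty)$, compare both with a third line whose projection shares no endpoint with $\sigma_1$ or $\sigma_2$. This proves the claim. Call the common lag $\lambda(\theta)$.

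On a vertical plane $P$, the two directions at angle $\theta$ to $V$ have the same lag, so their horizontal components cancel in the integral defining $\beta$. Therefore
\[
\beta(G,P)=sV,\qquad s=\frac2\pi\int_0^\pi\lambda(\theta)\cos\theta\,d\theta ,
\]
and $s$ is independent of $P$. By Lemma \ref{steiner}(a), $I_Y=G\circ\tau_{-s}$ is balanced on every vertical plane.

Let $J$ be another such isometry, and let $P$ be a boundary plane of $Y$. The isometry $J^{-1}I_Y$ of $Y$ has bounded displacement, so it preserves $P$ by (B1). It fixes $P$ pointwise by Lemma \ref{steiner}(b). It then also fixes the inward normal to $P$, and so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ and $Z$ be blocks that meet in a slab $W$, and put $W'=Y'\cap Z'$. Choose a vertical line $\ell$ of $Z$ lying in $W$. The set $Z'$ is the parallel set of $F\ell$, and hence of $I_Y\ell$. Since $Y$ and $Y'$ are closed and convex, $W$ is the union of the lines in $Y$ parallel to $\ell$, and $W'$ is the union of the lines in $Y'$ parallel to $I_Y\ell$. Thus $I_Y(W)=W'$. By symmetry $I_Z(W)=W'$.

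So $W'$ is a flat slab in the three-manifold $M'$. The maps $I_Y$ and $I_Z$ send the two collars in (B2) to opposite sides of $W'$, since otherwise $Y'$ and $Z'$ would overlap outside $W'$. It follows that $I_Y$ and $I_Z$ send each plane $\R^2\times\{t\}$ of $W$ to the same plane of $W'$. Each of these planes is vertical in both blocks, so Lemma \ref{steiner}(b) gives $I_Y=I_Z$ on $W$.

The maps $I_Y$ therefore fit together to a map $I:M\to M'$. It is a local isometry in the interior of each block. A point interior to no block lies on a slab of width zero. Near such a point, $I$ is an isometry of the plane extended along normal geodesics, with opposite sides going to opposite sides, so it is a local isometry there too. Since $M$ is complete and $M'$ is simply connected, $I$ is an isometry.

Finally let $\gamma\in\Gamma$. As $F$ is equivariant, $\gamma^{-1}I_{\gamma Y}\gamma:Y\to Y'$ follows $F$ and is balanced on every vertical plane. By Proposition \ref{canonical} it equals $I_Y$. Hence $I$ commutes with $\Gamma$ and descends to an isometry $N\to N'$.
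\end{proof}

\begin{remark}\label{continuous}
The definition in \cite{C} asks only that $F$ be continuous and intertwine the flows, and the proof there uses that $F$ induces an isomorphism of fundamental groups. Some such condition is necessary, as finite Riemannian coverings show. Our proof works under these hypotheses too, because it uses only that the lift of $F$ is continuous, equivariant and surjective.

To see surjectivity, fix $x\in M$ and compose $F$ on $S^1_xM$ with the forward endpoint map $S^1M'\to\partial_\infty M'$. The result is a continuous map between $2$-spheres. It is injective by Lemma \ref{basic}(a), and hence a homeomorphism. So the lift of $F$ is a homotopy equivalence, and then so is $F:S^1N\to S^1N'$. A homotopy equivalence of closed manifolds is onto, and by equivariance the lift is onto as well.
\end{remark}

\end{document}
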